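\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\sO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ti}{\tilde}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Chow stability of weighted pointed nodal curves in low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang proved that a polarized weighted pointed curve of sufficiently large degree $d$ is Chow (semi)stable exactly when it is slope (semi)stable. We prove this for $d>\max\{3,\,8(g-1)+\frac72|\ba|\}$, where $|\ba|$ is the total weight, and show that the bound is optimal for every $g\ge2$ and every weight vector. For nodal curves we also prove it under a positivity condition that does not involve the weights. Below the bound we characterize the (semi)stable nodal curves: by explicit inequalities if $d>3g-3+|\ba|$, and by vanishing conditions at no more than three points if $d>2g-2+\frac12|\ba|$ and the polarization is nonspecial.
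\end{abstract}
\maketitle

\section{Introduction and summary of main results}

The construction of $\overline M_g$ by Mumford \cite{Mum} and Gieseker \cite{Gie} rests on the GIT stability of curves embedded in high degree. Caporaso \cite{Cap} found the multidegrees for which a nodal curve is semistable. Li and Wang \cite{LW} extended her answer to the weighted pointed curves of Hassett \cite{Has}: once the degree is at least an unspecified constant $N(g,\ba)$, Chow stability amounts to a slope inequality for subcurves.

In this paper we find the least such constant, and we determine what replaces the slope inequality below it. We work over an algebraically closed field. Curves are reduced and projective, and genus means arithmetic genus.

\begin{defi}
A \emph{polarized weighted pointed curve} $(X,L,\bx,\ba)$ is a connected curve $X$ of genus $g$, with a very ample line bundle $L$ of degree $d$, smooth points $x_j$ and rational weights $a_j\ge0$, such that $a(q):=\sum_{x_j=q}a_j\le1$ for all $q$. It is \emph{(semi)stable} if, for the embedding by $|L|$, the point $(\mathrm{Chow}(X),\bx)$ is GIT (semi)stable for the linearization of degree $1$ on the Chow form and degree $a_j$ on $x_j$.
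\end{defi}

We write $a(A)=\sum_{q\in A}a(q)$, $|\ba|=a(X)$, $L_Y=L|_Y$ and $\deg Y=\deg L_Y$. We always assume $\chi_\ba:=g-1+\frac12|\ba|>0$, and we put
\begin{equation}\label{mu}
\mu=\frac{d+\frac12|\ba|}{h^0(L)},\qquad \delta=\mu-1 .
\end{equation}
For a subcurve $Y$, let $Y^c=\overline{X\setminus Y}$ and $\ell_Y=\#(Y\cap Y^c)$.

\begin{defi}
The curve is \emph{slope semistable} if it is nodal and
\begin{equation}\label{slope}
\deg Y+\tfrac12\ell_Y+\tfrac12a(Y)\le\mu\,h^0(L_Y)
\end{equation}
for all proper subcurves $Y$. It is \emph{slope stable} if moreover \eqref{slope} is strict whenever $h^0(L_Y)<h^0(L)$.\footnote{The normalization of $\chi_\ba$ is that of \cite[Section 6]{LW}, and the convention on strictness is that of \cite[Proposition 1.6]{LW}. Numbers refer to the 2011 preprint.}
\end{defi}

\begin{theo}\label{optimal}
If $d\ge4$ and
\[
d>8(g-1)+\tfrac72|\ba|,
\]
then $(X,L,\bx,\ba)$ is (semi)stable if and only if it is slope (semi)stable.

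Conversely, let $g\ge1$ and $\ba$ be such that $d_0=\lfloor 8(g-1)+\frac72|\ba|\rfloor\ge4$; this always holds if $g\ge2$. Then some curve of degree $d_0$ is semistable but not slope semistable. Hence the least possible $N(g,\ba)$ is $d_0+1$.
\end{theo}

For nodal curves the equivalence also holds under a hypothesis that allows $|\ba|$ to be arbitrarily large compared with $d$.

\begin{theo}\label{uniform}
Suppose $X$ is nodal and $\deg Y\ge\deg\omega_X|_Y+4$ for every connected subcurve $Y\subseteq X$ of positive genus. Then $(X,L,\bx,\ba)$ is (semi)stable if and only if it is slope (semi)stable. The constant $4$ cannot be lowered.
\end{theo}

To go below these bounds we treat the branches of the nodes as marked points. Let $X$ be nodal, with normalization $\ti X$.

\begin{defi}
A \emph{balancing} is a real function $b$ on $\ti X$, equal to $a$ at the smooth points of $X$, such that
\begin{enumerate}
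\item $b(p),b(p')\ge1$ and $b(p)+b(p')=2\mu$ for the two branches $p,p'$ of each node;
\item $\deg C+\frac12b(\ti C)=\mu\,\chi(L_{\ti C})$ for each component $C$.
\end{enumerate}
A \emph{hyperelliptic datum} consists of a connected subcurve $T\subseteq X$ of genus $h\ge1$, a finite map $f:T\to\PP^1$ of degree two, and integers $e_q\ge1$ for $q\in P:=f^{-1}(\infty)$, such that $T\cap T^c\subset P\subset T^\sm$ and $L_T\cong\sO_T(\sum e_qq)$.
\end{defi}

Here and below, smooth points of $T$ are regarded as points of $\ti X$.

\begin{theo}\label{explicit}
Let $X$ be nodal and $d>3g-3+|\ba|$. Then $(X,L,\bx,\ba)$ is semistable if and only if there is a balancing $b$ such that every hyperelliptic datum satisfies
\begin{equation}\label{H}
\sum_{q\in P}e_q\bigl(\delta(e_q+1)+1-b(q)\bigr)\ \ge\
\begin{cases}2\mu h^2&\text{if }\#P=1,\\ \mu h(h+1)&\text{if }\#P=2.\end{cases}
\end{equation}
It is stable if and only if it is slope stable and some balancing makes all these inequalities strict.
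\end{theo}

In still lower degree more tests are needed. A \emph{piece} of $X$ is a curve $T$ obtained from a subcurve by normalizing some of its nodes. Its \emph{ends} are its smooth points that lie over nodes of $X$. A \emph{pair} $(T,D)$ is a piece with an effective divisor $D$ on $T^\sm$, such that $M:=L_T(-D)$ is isomorphic to $\sO_T(E)$ for some effective divisor $E$ on $T^\sm$. Let $S(T,D)$ be the union of $\Supp D$ and the set of ends, and put
\begin{equation}\label{Theta}
\Theta_b(T,D)=\deg M+\tfrac12\#\Supp D+\tfrac12b(T^\sm\setminus D)-\mu\,h^0(M).
\end{equation}

\begin{defi}
A \emph{chain} $\Gamma$ on a subcurve $Y$ is a sequence of pairs $(T_t,D_t)$, $0\le t\le r$, starting with $(Y,0)$, such that
\begin{enumerate}
\item $T_t$ is a partial normalization of a subcurve of $T_{t-1}$, $D_t\ge D_{t-1}|_{T_t}$, and $D_t$ contains the smooth points of $T_t$ lying over nodes of $T_{t-1}$;
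\item (convexity) for each point $q$, the number of $t$ for which $q$ has multiplicity $D_t(q)=j$ is a nonincreasing function of $j\ge1$.
\end{enumerate}
Its weight is $W_b(\Gamma)=\sum_{t=1}^r\Theta_b(T_t,D_t)$. Write $M_t=L_{T_t}(-D_t)$. We call $\Gamma$ a \emph{test chain} if $Y$ is connected, $\#S(T_t,D_t)\le3$ for all $t$, $T_r$ is connected without separating nodes, $h^1(M_r)\neq0$, and the Clifford index $\deg M_r-2h^0(M_r)+2$ is $0$ or $1$.
\end{defi}

\begin{theo}\label{three}
Let $X$ be nodal, $h^1(L)=0$ and $d>2g-2+\frac12|\ba|$. Then $(X,L,\bx,\ba)$ is semistable if and only if the following holds. For every (possibly empty) set of connected subcurves $Y_i$ without common components, there is a balancing $b$ with $W_b(\Gamma)\ge0$ for all test chains $\Gamma$ on the $Y_i$. The curve is stable if and only if it is slope stable and the same holds with strict inequalities.
\end{theo}

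No tails or bridges are excluded in these two theorems. The weight of a chain is linear in the numbers of times its distinct pairs are repeated, so for given $Y_i$ the semistability condition is a finite system of linear inequalities in $b$. We do not reduce this system to a closed list like \eqref{H} when $d\le3g-3+|\ba|$. For $d\le 2g-2+\frac12|\ba|$ our only criterion is Theorem \ref{uniform}.

The closest earlier work is that of Bini, Felici, Melo and Viviani \cite{BFMV} on unmarked curves. They proved the unmarked case of Theorem \ref{optimal} (with sharpness for $g\ge3$), and for $g\ge3$ they described all semistable curves, nodal or not, with $d>4g-4$. Thus Theorems \ref{explicit} and \ref{three} reach beyond their range even without markings. Pluricanonical curves were treated in \cite{Sch,HM,HH}, weighted curves of genus zero in \cite{GJM}, and the Hilbert stability of smooth weighted curves in \cite{Swi}. A different, intrinsic stability of pointed curves is studied in \cite{TV}. The numbers $h^2$ and $\binom{h+1}2$ behind \eqref{H} are the Hodge characters of the singularities $A_{2h}$ and $A_{2h+1}$ computed in \cite{AFS}.

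The proofs start from the Newton polygon formula of \cite{LW}, which we turn into an exact sum along a chain. Given a balancing, each term is a nonnegative local expression minus $\mu\,h^1$. As in \cite{Mum,Gie}, the special terms are controlled by Clifford's inequality. When $\mu<2$ it shows that only pairs with $\#S\le3$ can contribute negatively, and we split these off one at a time. The converse comes from a gluing statement proved by linear programming, which is related to the criterion for tails in \cite[Proposition 8.3]{BFMV}.

Section 2 rewrites the Chow weight, and Section 3 proves the necessity of our conditions. Theorems \ref{three} and \ref{explicit} are proved in Sections 4 and 5. Section 6 proves the equivalences in Theorems \ref{optimal} and \ref{uniform}, and Section 7 shows that they are sharp.

\section{Chow weight, Newton polygons and chains}\label{weight}

In this section $X$ is any curve, possibly disconnected, $L$ is very ample, and $a$ is any nonnegative weight function with finite support in $X^\sm$. Put $V=H^0(L)$ and define $\mu$ by \eqref{mu}.

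Let $\lambda$ be the one-parameter subgroup (1-PS) with weights $\rho_i\ge0$ in a basis $\{s_i\}$ of $V$, normalized to have determinant one. For a component $C$, put $\rho_C=\min\{\rho_i: s_i|_C\neq0\}$. For $q\in\ti C$, let $\phi_q$ be the largest nonincreasing convex function on $[0,\infty)$ with $\phi_q(\ord_qs_i)\le\rho_i$ whenever $s_i|_C\ne0$. By \cite[Theorem 2.9]{Mum} and \cite[Sections 2 and 5]{LW}, the Hilbert--Mumford weight is
\begin{equation}\label{LW}
\begin{gathered}
\omega_\ba(\lambda)=2\mu\sum_i\rho_i-e(\lambda)-\sum_qa(q)\phi_q(0),\\
e(\lambda)=2\sum_C\Bigl(\rho_C\deg C+\sum_{q\in\ti C}\int_0^\infty(\phi_q-\rho_C)\Bigr).
\end{gathered}
\end{equation}
The second formula is stated in \cite{LW} for nodal curves. It holds for all reduced curves, since Mumford's multiplicity $e(\lambda)$ is additive over components and unchanged by normalization.

A \emph{filtration} is a sequence $V=F^0\supset F^1\supset\cdots$ that is eventually zero. It is \emph{trivial} if each $F^t$ is $V$ or $0$. Choose a basis and integers $w_i\ge0$ with $F^t=\langle s_i:w_i\ge t\rangle$, let $\rho_i=n-w_i$ with $n$ large, and put $\Omega(F)=\frac12\omega_\ba(\lambda)$. Semistability means that $\Omega\ge0$, and stability means that $\Omega>0$ on nontrivial filtrations. We may \emph{rescale} $F$, that is, multiply the $w_i$ by a positive integer.

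Put $\tau_C=\max\{t:F^t|_C\ne0\}$. For an effective divisor $D$ on $\ti C$, put
\[
\nu(\ti C,D)=\deg C-\deg D+\tfrac12\#\Supp D+\tfrac12a(\ti C\setminus D).
\]
Note that $\nu(\ti C,D)\ge\frac12$ if $\deg D\le\deg C$.

\begin{lemm}\label{sum}
Suppose that on each $\ti C$ we are given effective divisors $D_1\le\dots\le D_{\tau_C}$ satisfying the convexity condition, such that $F^t$ vanishes on $D_t$. Then
\[
\Omega(F)\le\sum_C\sum_{t=1}^{\tau_C}\nu(\ti C,D_t)-\mu\sum_{t\ge1}\dim F^t .
\]
After rescaling $F$, there is such a choice for which equality holds and $\Supp D_t$ is the base locus of $F^t$ on $\ti C$.
\end{lemm}

\begin{proof}
With $\psi_q=n-\phi_q$, formula \eqref{LW} reads
\[
\Omega(F)=\sum_C\Bigl(\tau_C\deg C-\sum_{q\in\ti C}\int_0^\infty(\tau_C-\psi_q)\Bigr)+\frac12\sum_qa(q)\psi_q(0)-\mu\sum_{t\ge1}\dim F^t.
\]
Put $\psi'_q(j)=\#\{t\in[1,\tau_C]:D_t(q)\le j\}$ for integers $j\ge0$, and interpolate linearly. The convexity condition says exactly that $\psi_q'$ is concave. Also $\psi'_q(\ord_qs_i)\ge w_i$ if $s_i|_C\neq0$, so $\psi'_q\ge\psi_q$. By the trapezoid rule, $\int(\tau_C-\psi'_q)$ is the sum of $D_t(q)-\frac12$ over the $t$ with $D_t(q)>0$. Replacing $\psi_q$ by $\psi_q'$ gives the inequality.

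The corners of $\psi_q$ lie over integers, and after rescaling all $\psi_q(j)$ are integers. Then $D_t(q)=\min\{j\in\mathbb Z_{\ge0}:\psi_q(j)\ge t\}$ gives $\psi'_q=\psi_q$.
\end{proof}

Let $X$ be nodal. In a chain on $X$ itself, all ends of $T_t$ lie in $D_t$. Hence its weight involves only $a$, and we denote it by $W(\Gamma)$. Moreover, extension by zero embeds $H^0(M_t)$ in $V$.

\begin{coro}\label{chains}
{\rm(a)} After rescaling, every filtration $F$ has an associated chain $\Gamma$ on $X$ with $F^t\subset H^0(M_t)$ and
\[
\Omega(F)=W(\Gamma)+\mu\sum_{t\ge1}\bigl(h^0(M_t)-\dim F^t\bigr).
\]
{\rm(b)} For every chain $\Gamma$ on $X$, the filtration $F^t=H^0(M_t)$ has $\Omega(F)\le W(\Gamma)$.
\end{coro}

\begin{proof}
For (a), let $T_t$ be the union of the components with $\tau_C\ge t$, normalized at the nodes that are base points of $F^t$, and take the $D_t$ that give equality in Lemma \ref{sum}. A general element of $F^t$ shows that $(T_t,D_t)$ is a pair. Part (b) is the inequality of the lemma.
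\end{proof}

We also need two standard facts. In a fixed basis, the contribution of the Chow form to $\Omega$, and that of each point, is a maximum of finitely many rational linear forms in $(w_i)$. Only finitely many sets of forms occur as the basis varies, and any two filtrations have a common basis. This gives the following.
\begin{itemize}
\item[(F1)] Let $F*G$ be obtained by adding the weights of $F$ and $G$ in a common basis. Then $\Omega(F*G)\le\Omega(F)+\Omega(G)$ for all $a$. If equality holds and $F*G$ is trivial, then the 1-PS defining $G$ in this basis fixes the Chow point, and so preserves $X$.
\item[(F2)] Let $a$ vary with support in a fixed finite set. There are finitely many filtrations $F_j$ such that each $\Omega(F)$, as a function of $a$, is a nonnegative combination of the $\Omega(F_j)$.
\end{itemize}

\section{Balancings and gluing}\label{gluing}

We return to the setting of the introduction, and assume that $X$ is nodal and $h^1(L)=0$. Then $\delta=\chi_\ba/(d+1-g)>0$. The bounds on $d$ in Theorems \ref{optimal}, \ref{explicit} and \ref{three} become $\mu<\frac87$, $\mu<\frac32$ and $\mu<2$. For every piece $T$, the bundle $L_T$ is nonspecial. It is also very ample, because the gluing conditions at the nodes are independent.

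Given a balancing, put $c_q=\mu-\frac12(1+b(q))$. At a smooth point of $X$ we have $\delta\le c_q\le\delta+\frac12$. At a node we have $c_p,c_{p'}\ge0$ and $c_p+c_{p'}=\delta$. Summing over the components of a piece gives
\begin{equation}\label{piece}
\deg T+\tfrac12b(T^\sm)=\mu\,\chi(L_T).
\end{equation}
By Riemann--Roch, for any effective $D$ on $T^\sm$ the expression \eqref{Theta} equals
\begin{equation}\label{RR}
\Theta_b(T,D)=\sum_{q\in\Supp D}\bigl(c_q+\delta(D(q)-1)\bigr)-\mu\,h^1(M).
\end{equation}

\begin{lemm}\label{hall}
A balancing exists if and only if the curve is slope semistable.
\end{lemm}

\begin{proof}
Finding $b$ means dividing a mass $2\delta$ between the two branches of each node so that every component $C$ receives
\[
2\mu\chi(L_{\ti C})-2\deg C-a(C)-\#\{\text{ends of }\ti C\}.
\]
By the fractional form of Hall's theorem, this is possible exactly when every subcurve $Y$ is to receive at least the mass of its own nodes, with equality for $Y=X$. The excess for $Y$ is $2\mu\chi(L_Y)-2\deg Y-a(Y)-\ell_Y$.
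\end{proof}

\begin{lemm}\label{nonspecial}
Suppose the curve is slope semistable, and the chain associated to $F$ has $h^1(M_t)=0$ for all $t$. Then $\Omega(F)\ge0$. The inequality is strict if the curve is slope stable and $F$ is nontrivial.
\end{lemm}

\begin{proof}
The first claim follows from \eqref{RR}. Suppose $\Omega(F)=0$ and $0\neq F^t\neq V$. Then $F^t=H^0(M_t)$, and $D_t$ is reduced and consists of points with $c_q=0$. So $D_t$ contains neither a smooth point of $X$ nor both branches of a node. Thus $T_t$ is a proper subcurve and $D_t$ is the sum of its ends. We have $b=1$ at the ends of $Y=T_t^c$, so \eqref{slope} is an equality by \eqref{piece}. Finally $h^0(L_Y)=h^0(L)-h^0(M_t)<h^0(L)$, so the curve is not slope stable.
\end{proof}

\begin{prop}\label{glue}
Let $(X,L,a)$ be as in Section \ref{weight}, with $a$ rational. Assume it is nodal and semistable, and that $h^1(L)=0$. Let $X'$ be its normalization at $k$ nodes. Let $B$ be the cube of extensions $b\ge0$ of $a$ to their branches with $b(p)+b(p')=2\mu$. Then
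\[
\mathcal P=\{b\in B:\ \Omega_b(F')\ge0\text{ for all filtrations $F'$ of }H^0(L_{X'})\}
\]
is a nonempty rational polytope. If $X$ is stable, $b$ lies in the relative interior of $\mathcal P$ and $\Omega_b(G)=0$, then $G$ is defined by a 1-PS that preserves $X'$.
\end{prop}

\begin{proof}
Since $h^0(L_{X'})=h^0(L)+k$, the number $\mu$ is the same for $(X',b)$ as for $(X,a)$. We claim that
\begin{equation}\label{max}
\max_{b\in B}\Omega_b(F')\ge0,
\end{equation}
with strict inequality if $X$ is stable and $F'$ is nontrivial.

Rescale $F'$, and let $\tau'_C$ and $D_t'$ be its data in the equality case of Lemma \ref{sum}. Let $\sigma_p$ be the last $t$ for which $p$ is not a base point of $F'^t$. At each of the $k$ nodes, put all the weight on a branch with the larger $\sigma_p$. Let $k_t$ be the number of these nodes with $\max(\sigma_p,\sigma_{p'})\ge t$. Then
\[
\Omega_b(F')=\sum_C\sum_{t=1}^{\tau'_C}\nu(\ti C,D'_t)-\mu\sum_{t\ge1}(\dim F'^t-k_t),
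\]
where $\nu$ is formed with $a$. The filtration $F^t=F'^t\cap H^0(L)$ has $\dim F^t\ge\dim F'^t-k_t$ and $\tau_C\le\tau_C'$. As $\nu(\ti C,D_t')>0$, Lemma \ref{sum} gives $\Omega(F)\le\Omega_b(F')$, which proves \eqref{max}.

If $X$ is stable and $\Omega_b(F')=0$, then $F$ is trivial, say with all weights equal to $t_0$. Equality forces $\tau'_C=t_0$ for all $C$, and $\dim F'^t=h^0(L)+k$ for $t\le t_0$. So $F'$ is trivial, and the claim holds.

By (F2), $\mathcal P$ is cut out of $B$ by finitely many rational affine inequalities $\Omega_b(F_j)\ge0$. If it were empty, Farkas' lemma would give a nonnegative integral combination of the $\Omega_b(F_j)$ that is negative on $B$. By (F1) this contradicts \eqref{max}.

In the last statement, $\Omega_b(G)$ vanishes on all of $\mathcal P$. By Farkas' lemma and (F1), after rescaling $G$ there is a filtration $F'$ with $\Omega_b(G)+\Omega_b(F')\le0$ on $B$. Then $G*F'$ is trivial by the claim, and (F1) finishes the proof.
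\end{proof}

\begin{coro}\label{necessary}
Let $Y_i$ be connected subcurves without common components.
\begin{enumerate}
\item[(a)] If the curve is semistable, there is a balancing with $W_b(\Gamma)\ge0$ for all chains on the $Y_i$. In particular the curve is slope semistable.
\item[(b)] If it is stable, then it is slope stable, and $b$ can be chosen so that $W_b(\Gamma)>0$ for all test chains on the $Y_i$.
\end{enumerate}
\end{coro}

\begin{proof}
(a) Let $X'$ be the normalization of $X$ at the nodes $Y_i\cap Y_i^c$, and take a rational $b$ in the relative interior of $\mathcal P$. Applying Proposition \ref{glue} to $(X',b)$, extend $b$ to all branches so that $(\ti X,b)$ is semistable.

The filtrations with $F^2=0$ and $F^1$ equal to $H^0(L_{\ti C})$, or to its complementary summand, give condition (2) for a balancing. The filtration with $F^1=H^0(L_{\ti C}(-p))$ and $F^2=0$ gives $b(p)\le2\mu-1$, that is, $b(p')\ge1$. So $b$ is a balancing. A chain $\Gamma$ on $Y_i$ defines a filtration $G$ of $H^0(L_{X'})$, with $G^t=H^0(M_t)$ for $t\ge1$. By Corollary \ref{chains}(b), $W_b(\Gamma)\ge\Omega_b(G)\ge0$.

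(b) Suppose $\Gamma$ is a test chain with $W_b(\Gamma)=0$. Then $G$ is defined by a 1-PS preserving $X'$, and $G^r$ is a weight space. Since $h^1(M_r)\ne0$, some component $C$ of $T_r$ meets $D_r$. As $G^r|_C$ is nonzero and has a base point, the action on $C$ is nontrivial. So $\ti C\cong\PP^1$ has two fixed points. The weights of $L$ at them differ, so $G^r$ vanishes at one of them. But branches of nodes of $T_r$ are fixed points at which $G^r$ does not vanish. Hence either $T_r\cong\PP^1$ or $T_r$ has a separating node. Both are impossible.

Now suppose \eqref{slope} is an equality for some $Y$ with $h^0(L_Y)<h^0(L)$. Let $Z=Y^c$ and let $D$ be the sum of its ends. By \eqref{piece}, $c_q=0$ on $D$, so $\Theta_b(Z,D)\le0$.

We check that $\nu(\ti C,D)\ge0$ for each component $C\subset Z$. Let $k=\deg D|_{\ti C}$ and $m=\deg C-k$. If $m+k/2<0$, then $k\ge3$ and $m\le-2$. Comparing \eqref{Theta} and \eqref{RR} on $\ti C$ would then give
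\[
0\ge m+\tfrac k2-\mu(m+1)\ge\tfrac k2-1>0.
\]
So Lemma \ref{sum}, applied to the nontrivial filtration $F^1=H^0(L_Z(-D))$, $F^2=0$, gives $\Omega(F)\le\Theta_b(Z,D)\le0$. This contradicts stability.
\end{proof}

\section{Main estimate for special pairs}

Clifford's inequality can fail on reducible curves; see \cite{Cap2,FT,Chr} for valid forms of it. The following one suits our purpose, and it does not use $h^1(L)=0$. Call a pair $(T,D)$ \emph{tight} if $h^1(M)\neq0$, and normalizing $T$ at the nodes that are base points of $\omega_T\otimes M^{-1}$ leaves a connected curve.

\begin{lemm}\label{clifford}
{\rm(a)} If $(T,D)$ is tight, then $T$ has genus $h\ge1$, has no separating node, and
\[
2h^0(M)\le\deg M+2,\qquad 2h^1(M)\le2h-\deg M.
\]
{\rm(b)} For any pair $(Z,D)$ there are subcurves $Z_i\subset Z$ without common components such that each $(Z_i,D|_{Z_i})$ is tight and
\[
H^0(\omega_Z\otimes M^{-1})=\bigoplus_iH^0(\omega_{Z_i}\otimes M^{-1}).
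\]
\end{lemm}

We call the pairs in (b) the \emph{tight parts} of $(Z,D)$.

\begin{proof}
(a) Put $U=H^0(M)$ and $U'=H^0(\omega_T\otimes M^{-1})$. No node is a base point of $U$. By the residue theorem, a separating node is a base point of $\omega_T$, hence of $U'$. This contradicts tightness.

Order the components $C_1,C_2,\dots$ so that each $C_j$ with $j>1$ meets an earlier one at a node $z_j$ that is not a base point of $U'$. Let $z_1$ be a smooth point of $T$ on $C_1$. Consider the elements of $U$, $U'$ and $H^0(\omega_T)$ that vanish on $C_1,\dots,C_{j-1}$ but not on $C_j$. Let $A_j$, $A_j'$ and $G_j$ be the sets of their orders of vanishing at $z_j$ along $C_j$. The sets $A_1,A_1'$ are nonempty and $G_1\supset A_1+A_1'$, so $\#G_1\ge\#A_1+\#A_1'-1$. For $j>1$ we have $0\notin A_j\cup A_j'$ and
\[
G_j\cup\{0\}\supset(A_j\cup\{0\})+(A'_j\cup\{0\}),
\]
so $\#G_j\ge\#A_j+\#A'_j$. Summing over $j$ gives $h\ge h^0(M)+h^1(M)-1$. Riemann--Roch gives the rest.

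(b) Take the components on which $H^0(\omega_Z\otimes M^{-1})$ does not vanish identically. Join two of them if they meet at a node that is not a base point, and let the $Z_i$ be the resulting classes. Every section vanishes where $Z_i$ meets the rest of $Z$, which gives the decomposition and the tightness.
\end{proof}

For the rest of the section assume that $h^1(L)=0$, that $\mu<2$, and that a balancing exists. Call a tight pair \emph{critical} if
\begin{equation}\label{critical}
\deg M+\tfrac12\#S(T,D)\le\mu\,h^0(M).
\end{equation}
By Lemma \ref{clifford}(a), a critical pair has $\#S\le3$ and Clifford index $0$ or $1$. If $\mu<\frac32$, then $\#S\le2$. A tight pair that is not critical has $\Theta_b>0$, because $b\ge1$ at its ends. So \eqref{RR} and Lemma \ref{clifford}(b) give:

\begin{lemm}\label{noncritical}
If no tight part of $(Z,D)$ is critical, then $\Theta_b(Z,D)\ge0$ for every balancing, with strict inequality if $h^1(M)\ne0$. \qed
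\end{lemm}

\begin{prop}\label{peel}
Assume that $W_b\ge0$ (resp.\ $>0$) for every test chain whose weight does not depend on $b$. Let $\Gamma$ be a chain on a subcurve $Y$. Then there are test chains $\Gamma_1,\dots,\Gamma_k$, $k\ge0$, on subcurves of $Y$ without common components, whose last pairs are critical, such that
\[
W_b(\Gamma)\ge\sum_iW_b(\Gamma_i)\quad\text{for every balancing }b
\]
(resp.\ with strict inequality if $k=0$ and some $h^1(M_t)\neq0$).

If $\mu<\frac32$, the assumption is not needed, and no component is dropped along any $\Gamma_i$.
\end{prop}

\begin{proof}
We use induction on the total number of components and nodes of $T_1,\dots,T_r$. There is nothing to prove if $r=0$. If $(T_r,D_r)$ has no critical tight part, we delete it, using Lemma \ref{noncritical}. Otherwise let $(T,D)$ be a critical tight part. Put $S=S(T,D)$, and let $Y_1\subset Y$ be the image of $T$.

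\emph{Splitting a chain.} Let $Y_2=\overline{Y\setminus Y_1}$. Restricting the pairs gives chains $\Gamma|_{Y_1}$ and $\Gamma|_{Y_2}$, and the first is a test chain. Let $N_t$ be the set of nodes of $T_t$ that join the two sides. A \emph{relation at time $t$} is a linear form on $\bigoplus_{z\in N_t}L|_z$ that annihilates the sections of $M_t$ on each of the two sides. Let $R_t$ be the space of relations. The Mayer--Vietoris sequence and \eqref{RR} give
\begin{equation}\label{split}
W_b(\Gamma)=W_b(\Gamma|_{Y_1})+W_b(\Gamma|_{Y_2})-\mu\sum_{t\ge1}\dim R_t .
\end{equation}
If all $R_t$ vanish, we take $\Gamma_1=\Gamma|_{Y_1}$ and apply induction to $\Gamma|_{Y_2}$.

A nonzero relation involves at least two nodes, since no node is a base point of $M_t$. If $\#S\le2$, this forces $T=Y_1$ and $D_t|_T=0$, which contradicts the very ampleness of $L$. So all $R_t$ vanish in that case. This settles $\mu<\frac32$.

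In general $R_r=0$ by Lemma \ref{clifford}(b). Let $u<r$ be the last time with $R_u\ne0$, and fix a nonzero relation at time $u$. On each side, a section of $M_{u+1}$ extends by zero to a section of $M_u$ vanishing on $N_u\setminus N_{u+1}$. So our relation restricts to an element of $R_{u+1}=0$. Hence none of the nodes it involves lies in $N_{u+1}$. Their branches on $T$ belong to $S$, so there are two or three such nodes.

\emph{Three nodes.} Then $S$ consists of their branches, and $T=Y_1$. For $t\le u$ we have $D_t|_T=0$. For $t>u$, $T$ is a connected component of $T_t$ and all its ends lie in $D_t$. So the pairs $(T,D_t|_T)$, $u\le t\le r$, form a test chain whose weight does not depend on $b$. Removing $T$ from $T_t$ for all $t>u$ lowers $W_b(\Gamma)$ by this weight, and induction applies.

\emph{Two nodes $z_1,z_2$.} The sections of $M_u$ vanishing at $z_1$ form a hyperplane $H\supset H^0(M_{u+1})$, and they also vanish at $z_2$. Form $T^*$ from $T_u$ by discarding the components on which $H$ vanishes and normalizing the nodes that are base points of $H$. Let $D^*$ be $D_u|_{T^*}$ plus the new ends. Then $H\subset H^0(L_{T^*}(-D^*))$, and $(T^*,D^*)$ is a pair. Substituting it for $(T_u,D_u)$ gives a chain: on discarded components the sequence $D_t$ is truncated, and at a new end the multiplicity $1$ starts one step earlier. Moreover
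\[
\Theta_b(T^*,D^*)-\Theta_b(T_u,D_u)\le\mu-\Delta,\qquad
\Delta=\tfrac12\#\{\text{new ends}\}+\sum_{C\text{ discarded}}\nu_C,
\]
where $\nu_C\ge\frac12$ is the contribution of $C$ to the first three terms of \eqref{Theta}.

No component of $T$ is discarded, so the branches of $z_1,z_2$ on $T$ contribute $1$ to $\Delta$. Each of the other two branches is a new end or lies on a discarded component. Hence $\Delta\ge2>\mu$ for all $b$, and induction applies, except in the following situation:
\begin{itemize}
\item the other two branches lie on a single discarded component $C$;
\item $C$ meets the rest of $T_u$ only at $z_1$ and $z_2$;
\item $C$ contains only one point $q'$ of $S(T_u,D_u)$.
\end{itemize}

In this situation replace $Y_1$ by $Y_1\cup C$, and let $q$ be the third point of $S$. For $t\le u$, the ends and the divisor of the $t$-th pair of $\Gamma|_{Y_1}$ are supported in $\{q,q'\}$. For $t>u$ the component $C$ is absent, they are supported in $S$, and $\#N_t\le1$. So $\Gamma|_{Y_1}$ is still a test chain with last pair $(T,D)$. By very ampleness, as above, there are now no nonzero relations. We conclude by \eqref{split}.
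\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Necessity is Corollary \ref{necessary}. For sufficiency, let $\Gamma$ be the chain associated to a nontrivial filtration $F$. If all $h^1(M_t)$ vanish, use Lemma \ref{nonspecial}. Otherwise apply Proposition \ref{peel}, whose assumption is a special case of the condition in the theorem. Choose $b$ for the subcurves that carry the $\Gamma_i$. This gives $\Omega(F)\ge W(\Gamma)\ge0$, and $W(\Gamma)>0$ under the strict hypothesis.
\end{proof}

\section{The hyperelliptic inequalities}

\begin{lemm}\label{vanishing}
Let $X$ be nodal and $d>3g-3+|\ba|$. If the curve is semistable or slope semistable, then $h^1(L)=0$.
\end{lemm}

\begin{proof}
We have $\mu\le1+\chi_\ba/(d+1-g)<\frac32$. Suppose $(T,0)$ is a tight part of $(X,0)$. If $T=X$, then $d\le2g-2$, contrary to the hypothesis. Otherwise
\[
\deg T+\tfrac12\le\mu\,h^0(L_T).
\]
This follows either from \eqref{slope}, or from \eqref{LW} with $\rho_i=0$ on the sections vanishing on $T$ and $\rho_i=1$ on a complement. Since $\deg T\ge2h^0(L_T)-2$, we get $h^0(L_T)<3$. So $T$ is a line, which is absurd.
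\end{proof}

The existence of a balancing also forces $h^1(L)=0$, by summing condition (2) over the components. So assume from now on that $h^1(L)=0$ and $\mu<\frac32$, and fix a balancing. Inequality \eqref{H} says that $I_b\ge0$, where
\[
I_b=\sum_{q\in P}\Bigl(c_qe_q+\delta\binom{e_q}2\Bigr)-\mu\Lambda,\qquad
\Lambda=\begin{cases}h^2&\text{if }\#P=1,\\ \binom{h+1}2&\text{if }\#P=2.\end{cases}
\]
Put $v_q=c_q+\delta(e_q-1)$. Comparing \eqref{Theta} and \eqref{RR} for $D=\sum e_qq$ gives
\begin{equation}\label{v}
\sum_{q\in P}v_q\ge\mu(h-1)+\tfrac12\#P .
\end{equation}

\begin{prop}\label{local}
Suppose $I_b\ge0$ (resp.\ $>0$) for all hyperelliptic data. Let $\Gamma$ be a chain along which no component is dropped, and whose last pair $(T,D)$ is critical. Then $W_b(\Gamma)\ge0$ (resp.\ $>0$).
\end{prop}

\begin{proof}
By \eqref{critical} and Lemma \ref{clifford}(a), a critical pair is of one of two types:
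\[
\text{(I)}\ \ M\cong\sO_T,\ \#S\le2;\qquad
\text{(II)}\ \ \deg M=h^0(M)=2,\ \#S=1 .
\]
If $T$ is not a subcurve, it is the normalization of $X$ at one node. The pairs with $T_t\neq T$ are then $(X,0)$, and $\Theta_b(X,0)=\Theta_b(T,0)=0$. So in all cases $W_b(\Gamma)=\sum_t\Theta(D_t)$, where $\Theta(\cdot)=\Theta_b(T,\cdot)$.

Let $0\le D'\le D$. Since $T$ has no separating node, a tight part of $(T,D')$ on a proper subcurve has two ends at nodes of $T$. It also meets $D'$, so it is not critical. Thus $\Theta(D')\ge0$ unless $(T,D')$ itself is critical. We also note that $h^0(\sO_T(q))=1$ for $q\in T^\sm$, as $T$ has genus $h\ge1$ and no separating node. Finally, the divisor of a critical pair has degree at least $3$, as $L_T$ is very ample and nonspecial.

\emph{Step 1. A convex sequence ending in a pair $(T,ep)$ of type (II) has positive weight.} We have $h^0(M(p))=2$. Otherwise $h^1(M(p))=h^1(M)$, so $(T,(e-1)p)$ would be tight and would violate Lemma \ref{clifford}(a). Hence $\Theta(ep)\ge\frac52-2\mu$ and $\Theta((e-1)p)\ge\frac72-2\mu$. The second divisor occurs at least as often as the first, the other terms are nonnegative, and $6-4\mu>0$. This proves Step 1.

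Cutting a sequence at its last term of type (II), we deduce:
\begin{equation}\label{rest}
\begin{gathered}
\text{a convex sequence of divisors $\le D$ with no term of type (I)}\\
\text{has nonnegative weight.}
\end{gathered}
\end{equation}

From now on $(T,D)$ has type (I), say $D=\sum_{q\in P}e_qq$ with $P=\Supp D$. Put $E_t=D-D_t$, so that $M_t\cong\sO_T(E_t)$. For $0\le n\le e_q$ let $\gamma_q(n)=\#\{t:E_t(q)<n\}$, and put $\gamma_q(n)=\infty$ for $n>e_q$. Each $\gamma_q$ is convex, and $E_t=0$ for exactly $w=\min_q\gamma_q(1)\ge1$ indices.

\emph{Step 2. The weight is positive in the following three cases.}

(i) $P=\{p\}$ and $T$ has an end other than $p$. No term has type (II). The terms with $E_t=0$ and $E_t=p$ are at least $1-\mu$ and $2-\mu$. By convexity, $W_b\ge w(3-2\mu)$.

(ii) $P=\{p\}$ and $h^0(\sO_T(2p))=1$. No term has type (II). The terms with $E_t=0,p,2p$ are at least $\frac12-\mu$, $\frac32-\mu$, $\frac52-\mu$. So $W_b\ge w(\frac92-3\mu)$.

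(iii) $P=\{p,q\}$ and $h^0(\sO_T(p+q))=1$. Say $w=\gamma_p(1)$. By \eqref{rest} we need only consider the terms with $E_t\le p+q$. Those with $E_t=0,p,p+q$ are at least $1-\mu$, $\frac32-\mu$, $\frac52-\mu$, and the middle bound improves to $2-\mu$ if $e_p\ge2$. Hence the number of terms that are at least $2-\mu$ is at least $\min(\gamma_p(2),\gamma_q(2))-w\ge w$ if $e_p\ge2$, and at least $\gamma_q(2)-\gamma_q(1)\ge w$ if $e_p=1$. Again $W_b\ge w(3-2\mu)$.

\emph{Step 3. The remaining case.} Now $P$ contains the ends of $T$, and there is a function $f$ on $T$ with polar divisor $2p$ or $p+q$. Every component meets $P$, since $\sO_T(D)$ is ample. So $f$ is finite of degree two, and $\omega_T\cong f^*\sO(h-1)$. Thus $H^0(\omega_T)$ has a basis whose $n$-th element has order $2n-2$ at $p$ in the first case, and order $n-1$ at both $p$ and $q$ in the second. It follows that
\[
\sum_th^1(M_t)=\sum_{n=1}^h\gamma_p(2n-1),\quad\text{respectively}\quad\sum_{n=1}^h\min(\gamma_p(n),\gamma_q(n)).
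\]
These terms are finite, because $h^1(L_T)=0$. By \eqref{RR},
\begin{equation}\label{gamma}
W_b(\Gamma)=\sum_{q\in P}\Bigl(c_q\gamma_q(e_q)+\delta\sum_{n<e_q}\gamma_q(n)\Bigr)-\mu\sum_th^1(M_t).
\end{equation}
The functions $\gamma_q(n)-wn$ define a convex sequence in which $D$ does not occur. By \eqref{gamma} its weight is $W_b(\Gamma)-wI_b$. So $W_b(\Gamma)\ge wI_b$ by \eqref{rest}. This finishes the proof if $T$ is a subcurve.

If $T$ is the normalization of $X$ at a node, then $I_b>0$ automatically. Indeed $c_p+c_q=\delta$, so \eqref{v} gives $\delta(d-1)\ge\mu(h-1)+1>\mu(h-\frac13)$. If $e_p\ge e_q$, then
\[
I_b+\mu\binom{h+1}2\ge\delta\binom{e_p}2+\delta\binom{e_q+1}2\ge\delta\,\frac{d^2-1}4>\mu\,\frac{d+1}4\Bigl(h-\frac13\Bigr).
\]
Here $g=h+1$, so $d\ge3h+1$. If $h=1$ then $d\ge5$, as no plane curve has genus two. In all cases the right side is at least $\mu\binom{h+1}2$.
\end{proof}

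\begin{proof}[Proof of Theorem \ref{explicit}]
For a hyperelliptic datum, $T$ is irreducible or consists of two smooth rational curves meeting in $h+1$ points. So the sequence with $\gamma_q(n)=n$ for $n\le e_q$ is a test chain, and its weight is $I_b$ by \eqref{gamma}. Necessity therefore follows from Lemma \ref{vanishing} and Corollary \ref{necessary}. Sufficiency follows from Corollary \ref{chains}, Lemma \ref{nonspecial}, and Propositions \ref{peel} and \ref{local}.
\end{proof}

The inequalities \eqref{H} matter only for subcurves of small degree.

\begin{lemm}\label{large}
If a hyperelliptic datum has $\deg T\ge2h+2+\ell_T$, then $I_b>0$ for every balancing.
\end{lemm}

\begin{proof}
Put $y_q=e_q-1$ if $q$ is an end, and $y_q=e_q$ otherwise. Then $\sum y_q\ge2h+2$. Write $v_q=c'_q+\delta y_q$, so that $0\le c'_q\le\delta$ at an end and $0\le c'_q\le\frac12$ otherwise. We have
\[
c_qe_q+\delta\binom{e_q}2=c_q'e_q+\delta\binom{y_q+1}2\ge\frac{y_q+1}2\,v_q .
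\]

Let $P=\{p\}$. If $h\ge2$, then \eqref{v} gives $I_b\ge\frac\mu2(h-3)+\frac14(2h+3)>0$. If $h=1$, then $v_p\ge\max(\frac12,4\delta)$, so $I_b\ge(2v_p-1)+(\frac12v_p-\delta)>0$.

Let $P=\{p,q\}$ with $y_p\ge y_q$. If $v_p\ge v_q$ or $y_p=y_q$, then
\[
I_b\ge\frac{h+2}2(v_p+v_q)-\mu\binom{h+1}2\ge\frac h2-\delta>0 .
\]
Otherwise $0<z:=v_q-v_p\le c_q'-\delta$. So $q$ is not an end, $y_q\ge1$, and $z\le\frac12-\delta$. Then
\[
I_b\ge(h+2)v_p+z-\mu\binom{h+1}2\ge\frac h2(1-z)-\delta\ge\frac14-\frac\delta2>0.\qedhere
\]
\end{proof}

\section{Stability of weighted pointed curves}

\begin{proof}[Proof of the equivalence in Theorem \ref{uniform}]
Given a pair $(T,D)$, put $y(q)=D(q)$ at smooth points of $X$, and $y(q)=\max(D(q)-1,0)$ at ends. Let $y=\sum y(q)$. If the pair is tight, of genus $h$ and with $\ell$ ends, the hypothesis gives $\deg T\ge2h+2+\ell$. By Lemma \ref{clifford}(a),
\begin{equation}\label{y}
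2h^1(M)\le y-2 .
\end{equation}
In particular $h^1(L)=0$. By Corollary \ref{necessary}, only sufficiency remains. If $\mu<\frac32$, it follows from Theorem \ref{explicit} and Lemmas \ref{hall} and \ref{large}.

Let $\mu\ge\frac32$. Fix a balancing, and let $\Gamma$ be the chain associated to a filtration. Write $y_t(q)$ for the numbers attached to $(T_t,D_t)$. We will find functions $\kappa_q$ with $\kappa_q(0)=0$ and $\kappa_q(j)\le\delta j$ such that
\begin{enumerate}
\item[(A)] $\sum_t\kappa_q(y_t(q))\ge0$ for each $q$;
\item[(B)] $\Theta_b(T,D)>\sum_{q\in T}\kappa_q(y_t(q))$ for each tight part $(T,D)$ of each $(T_t,D_t)$.
\end{enumerate}
The summand of $q$ in \eqref{RR} is at least $\delta y_t(q)$. So (A) and (B) give $W(\Gamma)>0$ if some $h^1(M_t)\ne0$, and Lemma \ref{nonspecial} covers the other case.

Put $\epsilon=2-\mu$. By \eqref{RR} and \eqref{y}, a tight pair satisfies
\begin{equation}\label{first}
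\Theta_b(T,D)+\tfrac\epsilon2y\ge\mu .
\end{equation}
If $\mu\ge2$ we can therefore take $\kappa_q=0$.

Let $\frac32\le\mu<2$, and put $\theta=\sqrt{2\delta/\mu}$. Then $\frac45<\theta<1$ and $1-\theta^2=\epsilon/\mu$. Let $n_q=\max_ty_t(q)$. For $n_q\ge1$, define
\[
j_q=(1-\theta)\Bigl(n_q+\frac12\Bigr)+\frac1{8n_q},\qquad\kappa_q(j)=\delta j-\frac\mu2(j-j_q)_+,
\]
where $x_+=\max(x,0)$. Comparing a convex function with its integral gives
\[
\sum_{j=1}^{n_q}(j-j_q)_+\le\frac12\Bigl(n_q+\frac12-j_q\Bigr)^2\le\frac{\theta^2}2\Bigl(n_q+\frac12-\frac1{8n_q}\Bigr)^2\le\theta^2\binom{n_q+1}2 .
\]
Hence $\sum_{j=1}^{n_q}\kappa_q(j)\ge0$. As $\kappa_q$ is concave and $\kappa_q(0)=0$, all initial partial sums are nonnegative too. Now (A) follows from the convexity of $\Gamma$ by partial summation.

For (B), let $Q=\{q\in T:y_t(q)\ge1\}$ and $J=\sum_Qj_q$. Since $\kappa_q(j)\le\frac\mu2j_q-\frac\epsilon2j$, it suffices to prove $\Theta_b(T,D)+\frac\epsilon2y>\frac\mu2J$. If $J<2$, this follows from \eqref{first}.

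Let $J\ge2$. By \eqref{Theta} and Lemma \ref{clifford}(a), $\Theta_b(T,D)\ge\frac12\#Q-\mu+\frac\epsilon2\deg M$. Also $\deg M\ge\sum_Qn_q-y$, since all $M_{t'}$ have nonnegative degree on each component. Therefore
\begin{align*}
\frac2\mu\Bigl(\Theta_b(T,D)+\frac\epsilon2y\Bigr)&\ge-2+\sum_{Q}\Bigl(\frac12+(1-\theta^2)\bigl(n_q+\tfrac12\bigr)\Bigr)\\
&\ge J+\theta J-2+\sum_Q\Bigl(\frac12-\frac1{4n_q}\Bigr).
\end{align*}
By \eqref{y}, $y\ge4$. So either $\#Q\ge2$, or $Q=\{q\}$ with $n_q\ge4$. In both cases the last sum is at least $\frac7{16}$. As $\theta J>\frac85$, the right side exceeds $J$.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{optimal}]
Here $\mu<\frac87$. We first show that a semistable curve is nodal, using the classical subgroups of \cite{Mum,Sch,BFMV}. By \eqref{LW}, semistability gives
\begin{equation}\label{bound}
e(\lambda)<\tfrac{16}7\sum\rho_i\quad\text{for all nonzero }\rho\ge0 .
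\end{equation}
Let $z$ be a singular point. The weights $(1,0,\dots,0)$ adapted to $z$ give $e(\lambda)=\operatorname{mult}_zX$, so $z$ is a double point.

If $z$ is not a node, it has a single tangent line. Take the weights $(2,1,0,\dots,0)$ adapted to $z$ and this line. A smooth branch contributes $3$ to $e(\lambda)$ if it is the line itself, and at least $4$ otherwise. A singular branch with vanishing orders $0,2,k,\dots$ contributes at least $8$ if $k\ge4$. So \eqref{bound} leaves only a single branch with orders $0,2,3,\dots$, on a component $C$.

If $C$ is not planar, the weights $(4,2,1,0,\dots,0)$ give $e(\lambda)\ge16$. If $C$ is planar, the weights $(1,1,1,0,\dots,0)$ adapted to its plane give $e(\lambda)\ge7$, because $\deg C\ge3$, and either $C$ meets another component or $\deg C=d\ge4$. Both contradict \eqref{bound}.

So we may assume that $X$ is nodal and, by Lemma \ref{vanishing}, that $h^1(L)=0$. By Corollary \ref{necessary}, Lemma \ref{hall} and Theorem \ref{explicit}, it remains to show that $I_b>0$ for every balancing and every hyperelliptic datum.

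By \eqref{piece}, $\delta\deg T\ge\mu(h-1)+\frac12\ell_T$. Hence $\deg T\ge8(h-1)+\frac72\ell_T$. As $d\ge4$, Lemma \ref{large} applies unless $h=\ell_T=1$ and $\deg T=4$. In that case let $p$ be the end of $T$. By \eqref{piece}, $c_p\ge\frac12-3\delta>0$. If $P=\{p\}$, then
\[
I_b=4c_p+6\delta-\mu\ge1-7\delta>0.
\]
If $P=\{p,q\}$, then $c_p+c_q\ge1-2\delta$ by \eqref{v}. For $(e_p,e_q)=(3,1),(2,2),(1,3)$ we find that $I_b$ is at least $2c_p$, $1-3\delta$, $2c_q$ respectively. All three are positive.
\end{proof}

\section{Sharpness of the bounds}

\begin{exam}
Let $X$ be an unmarked curve consisting of an elliptic curve $E$ and a smooth curve of genus two, meeting at $p$. Let $d=15$ and $L_E=\sO_E(4p)$. Then $\mu=\frac{15}{13}$, the curve is slope stable, and the hypothesis of Theorem \ref{uniform} holds with $3$ in place of $4$. The unique balancing has $b(p)=\frac{16}{13}$ on $E$, and \eqref{H} would require $\frac{28}{13}\ge\frac{30}{13}$. So the curve is unstable, in agreement with \cite{BFMV}. This completes the proof of Theorem \ref{uniform}.

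The condition $d\ge4$ in Theorem \ref{optimal} is also needed. For a smooth plane cubic with a flex marked with weight $\frac45$, \eqref{H} would require $\frac{33}{15}\ge\frac{34}{15}$.
\end{exam}

The next result completes the proof of Theorem \ref{optimal}.

\begin{prop}
Let $g\ge1$ and $d=\lfloor8(g-1)+\frac72|\ba|\rfloor\ge4$. Let $X$ be irreducible, with an ordinary cusp as its only singularity. If the $x_j$ are distinct and $L$ is general of degree $d$, then $(X,L,\bx,\ba)$ is semistable.
\end{prop}

\begin{proof}
Since $d\ge2g+1$, the bundle $L$ is very ample and nonspecial, and $h^0(L)=\lfloor7\chi_\ba\rfloor$. Hence $\frac17\le\delta<\frac5{28}$, and $\delta<\frac16$ if $g\ge2$.

Let $o\in\ti X$ lie over the cusp. For an effective divisor $D$ on $\ti X$, let $V(-D)\subset H^0(L)$ be the space of sections vanishing on $D$, and put
\[
\Psi(D)=\nu(\ti X,D)-\mu\dim V(-D).
\]
By Lemma \ref{sum} we must show that $\sum\Psi(D_t)\ge0$ for every convex sequence $D_1\le\dots\le D_r$ with $V(-D_r)\ne0$.

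Let $j=D(o)$. Then $V(-D)=H^0(M)$, where $M$ is $L(-D)$ on $X$ if $j=0$, $L_{\ti X}(-D-o)$ if $j=1$, and $L_{\ti X}(-D)$ if $j\ge2$. If $j=1$, then $\Psi(D)=\Psi(D+o)+1$. Put $c_q=\delta+\frac12(1-a(q))$ for $q\ne o$. If $j\neq1$, Riemann--Roch gives
\begin{equation}\label{cusp}
\Psi(D)=\sum_{q\in\Supp D\setminus\{o\}}\bigl(c_q+\delta(D(q)-1)\bigr)-\mu h^1(M)+
\begin{cases}0&\text{if }j=0,\\ \delta(j-1)-\frac12&\text{if }j\ge2.\end{cases}
\end{equation}
Define $\kappa(j)=\frac9{14},-\frac5{14},-\frac3{14},-\frac1{14}$ for $j=1,2,3,4$, and $\kappa(j)=0$ otherwise. By convexity $\sum_t\kappa(D_t(o))\ge0$. So it suffices to show that $\sum\Psi'(D_t)\ge0$, where $\Psi'(D)=\Psi(D)-\kappa(j)$. For $j=1$ we have $\Psi'(D)=\Psi'(D+o)$. If $h^1(M)=0$, then \eqref{cusp} gives
\begin{equation}\label{good}
\begin{gathered}
\Psi'(D)\ge0,\quad\text{and}\\
\Psi'(D)\ge\delta\ \text{ if $j\ge6$ or $D$ contains a point other than $o$.}
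\end{gathered}
\end{equation}

Let $g\ge2$. As $\dim\operatorname{Pic}^dX\ge2$ and $L$ is general, every nonzero section has at least two distinct zeros on $\ti X$. Suppose $h^1(M)\ne0$, and let $m=\deg M$. If $m\ge1$, Clifford's inequality for integral Gorenstein curves gives
\[
\Psi'(D)\ge m+\tfrac12-\mu\lfloor\tfrac m2+1\rfloor\ge\tfrac12-2\delta\ge\delta.
\]
If $m=0$, then $\Psi'(D)\ge1-\mu=-\delta$. If also $j=1$, then $\Psi'(D)\ge\frac5{14}-\delta\ge\delta$.

So \eqref{good} holds whenever $\deg D<d$. A term can thus be negative only if it equals $D_r$ and $\deg D_r=d$. It is then at least $-\delta$, and $D_r$ is supported at exactly two points, because $\frac32>\mu$. Since $d\ge8$, either $o$ has multiplicity $e\ge7$ in $D_r$, or another point has multiplicity $e\ge2$. The terms in which that point has multiplicity $e-1$ are at least as numerous as those equal to $D_r$, and each is at least $\delta$ by \eqref{good}. So the sum is nonnegative.

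Let $g=1$. Then $h^1(M)\ne0$ only if $j=0$ and $L\cong\sO_X(D)$. Suppose this holds for $D_r=\sum e_qq$, and that $D_r$ occurs $w$ times. By \eqref{cusp} and convexity,
\[
\sum_t\Psi(D_t)\ge w\Bigl(\sum_q\Bigl(c_qe_q+\delta\binom{e_q}2\Bigr)-\mu\Bigr).
\]
Moreover \eqref{v} holds with $h=1$ and $P=\Supp D_r$. If $\#P\ge3$, the right side is therefore positive. If $\#P\le2$, it is positive by the computation in Lemma \ref{large}, which uses only \eqref{v}, the bounds on $c_q$, and $d\ge4$.
\end{proof}

\end{document}
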